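\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\hom}{\mathsf{Hom}}
\newcommand{\quot}{/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\one}{\mathbf{1}}

\title[Character Varieties of Groups Acting on Trees]{Topology of character varieties of groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

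\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated group acting on a tree with virtually Abelian vertex stabilizers. For every real or complex reductive group $G$ with maximal compact subgroup $K$, we show that $\hom(\Gamma,G)$ retracts onto $\hom(\Gamma,K)$ by a $K$-equivariant strong deformation retraction. Consequently the $G$-character variety of $\Gamma$ deformation retracts onto $\hom(\Gamma,K)/K$. In fact, it suffices that the unipotent elements commute in the Zariski closure of every real representation of a vertex stabilizer. We prove that this condition is optimal: a subgroup-closed class containing the Abelian groups gives such a theorem if and only if its members satisfy the condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group, $G$ a real or complex reductive algebraic group, possibly disconnected, and $K\subset G$ a maximal compact subgroup. The character variety $\X_\Gamma(G)$ is the space of closed conjugation orbits in $\hom(\Gamma,G)$. For complex $G$ it is the GIT quotient $\hom(\Gamma,G)\quot G$ with its Euclidean topology \cite[Thm.~2.1]{FL2}. It contains the compact space $\X_\Gamma(K)=\hom(\Gamma,K)/K$. Both are moduli spaces of flat bundles, and it is natural to ask when they have the same homotopy type.

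Florentino and Lawton \cite[Thm.~1.1]{FL2} showed that $\X_\Gamma(K)$ is a strong deformation retract of $\X_\Gamma(G)$ when $\Gamma$ is Abelian. Following \cite{FL3}, we call $\Gamma$ \emph{flawed} if this holds for all $G$. We call it \emph{strongly flawed} if, for all $G$, there is a $K$-equivariant strong deformation retraction of $\hom(\Gamma,G)$ onto $\hom(\Gamma,K)$. Unlike \cite{FL3}, we include real and disconnected $G$ in both definitions.

In this article we extend their theorem to graphs of Abelian groups, and we determine how far the class of vertex groups can be enlarged. The answer involves the following notion.

\begin{defn}
A finitely generated group $V$ \emph{has commuting unipotents} if, for every $n$ and every $\rho:V\to\GL(n,\R)$, any two unipotent elements of the Zariski closure of $\rho(V)$ in $\GL(n,\R)$ commute. An arbitrary group has commuting unipotents if it is a directed union of such finitely generated groups.
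\end{defn}

Virtually Abelian groups have this property. So do the lattices in $\mathsf{Sol}$ and the solvable Baumslag--Solitar groups (Remark \ref{rem:examples}). All our trees are simplicial, and actions on them have no inversions. Our first main result is the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated group acting on a tree, with vertex stabilizers that are virtually Abelian or, more generally, have commuting unipotents. Then $\Gamma$ is strongly flawed and flawed. In particular, $\X_\Gamma(G)$ strongly deformation retracts onto $\X_\Gamma(K)$ for every real or complex reductive $G$.

The same conclusions hold for a finitely generated $\Gamma$ if $\Gamma/N$ has such an action, for some normal subgroup $N$ containing no non-Abelian free group.
\end{thm}

Nothing is assumed about the edge groups or the way they are attached. The theorem of \cite{FL2} is the case of an Abelian group acting on a point. Theorem \ref{thm:main} also covers all finitely generated virtually free groups, all Baumslag--Solitar groups $\mathsf{BS}(p,q)$, the generalized Baumslag--Solitar groups of every rank, and the tubular groups. Among these are the generalized torus link groups, whose flawedness was conjectured by Florentino and Lawton (see \cite{FL4}).

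Let us compare this with earlier work. Free groups were treated in \cite{FL1,CFLO}. Pettet and Souto \cite{PS} obtained the retraction of $\hom(\Z^r,G)$. Bergeron \cite{Ber} handled nilpotent groups, and Biswas and Florentino \cite{BF} the character varieties of virtually nilpotent K\"ahler groups; these fall under the case $N=\Gamma$ above. In \cite{FL3} one finds free products of nilpotent groups, some right angled Artin groups, and direct products of a finite group with a free group. (A free product of strongly flawed groups is strongly flawed, since its representation space is a product.) The closest result to ours is that of Bergeron and Silberman \cite{BS}. They retract $\hom(\mathsf{BS}(p,q),G)$ onto $\hom(\mathsf{BS}(p,q),K)$ when $G$ is complex, $p,q$ are coprime and $|p|\neq|q|$. Their proof uses that all linear images of these groups are solvable.

In view of \cite{Ber}, one might expect Theorem \ref{thm:main} to hold for nilpotent vertex stabilizers. It does not, and our second result shows that the hypothesis on the stabilizers is the exact one.

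\begin{thm}\label{thm:class}
Let $\mathcal V$ be a class of groups that is closed under subgroups and contains the finitely generated Abelian groups. The following are equivalent:
\begin{enumerate}
\item Every finitely generated group $\Gamma$ acting on a tree with vertex stabilizers in $\mathcal V$ is flawed.
\item For every such $\Gamma$ and every $n$, each connected component of $\X_\Gamma(\GL(n,\C))$ contains the class of a unitary representation.
\item Every group in $\mathcal V$ has commuting unipotents.
\end{enumerate}
\end{thm}

The necessity of (3) comes from the next theorem, which says that a single bad vertex group suffices to destroy the retraction.

\begin{thm}\label{thm:single}
Let $V$ be a finitely generated group with a real representation whose Zariski closure either
\begin{enumerate}
\item[(a)] is virtually solvable and has non-Abelian unipotent radical, or
\item[(b)] has non-compact semisimple part.
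\end{enumerate}
Then there is a finite graph of groups, with $V$ at one vertex and finitely generated Abelian groups at all others, whose fundamental group $\Gamma$ has the following property. For some $n$, a connected component of $\X_\Gamma(\GL(n,\C))$ contains no unitary class.
\end{thm}

The article is organized as follows. Section 2 reduces Theorem \ref{thm:main} to a weak homotopy equivalence, which can be checked locally. The use of Kempf--Ness theory there follows \cite{FL1,Ber}. In Section 3 we show that the representations of a vertex group near a semisimple one are all obtained by twisting its conjugates along Abelian subalgebras. This takes the place of the approximate Jordan decomposition of \cite{PS}. In Section 4 we undo the twists at all vertices simultaneously, correct the stable letters along the way, and complete the proof. Section 5 proves Theorems \ref{thm:single} and \ref{thm:class}, using two algebraic lemmas whose proofs are in the Appendix.

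\section{Quotients and Weak Equivalences}

All modules and representations are finite dimensional. A representation is semisimple exactly when the Zariski closure of its image is reductive. Semisimplicity is preserved by tensor constructions and by induction from a subgroup of finite index, and it can be tested on such a subgroup. In characteristic zero, an algebraic group has Levi subgroups, and they are conjugate under the unipotent radical \cite{Mo2}.

We regard complex groups as real ones by restriction of scalars. By \cite{Mo1}, we may then assume that $G\subset\GL(n,\R)$ is \emph{self-adjoint}, that is, Zariski closed and stable under transposition, and that $K=G\cap\mathsf O(n)$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the splitting of its Lie algebra into skew and symmetric matrices. The polar decomposition $K\times\mathfrak p\to G$, $(h,X)\mapsto he^X$, is a diffeomorphism. Every reductive Zariski closed subgroup of $G$ is $G$-conjugate to a self-adjoint one.

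Given generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$, the matrices $\rho(\gamma_i)^{\pm1}$ embed $\hom(\Gamma,G)$ as a closed subset of $\mathfrak{gl}(n,\R)^{2r}$. Let $\mathcal{KN}$ be the set of representations of minimal Hilbert--Schmidt norm in their $G$-orbit. It contains $\hom(\Gamma,K)$, because $\|A\|^2\geq n|\det A|^{2/n}$, with equality for orthogonal $A$.

\begin{thm}[Richardson--Slodowy \cite{RS}]\label{thm:RS}
An orbit is closed if and only if it meets $\mathcal{KN}$. The map $\mathcal{KN}/K\to\X_\Gamma(G)$ is a homeomorphism, and $\mathcal{KN}$ is a $K$-equivariant strong deformation retract of $\hom(\Gamma,G)$.
\end{thm}

The representations with closed orbit are the semisimple ones \cite{Bi,Ri2}. For $G=\GL(n,\C)$ we need two further facts. The coordinate ring of $\X_\Gamma(G)$ is generated by the traces of finitely many elements \cite{Pr}. Also, the map $\hom(\Gamma,G)\to\X_\Gamma(G)$ takes invariant Euclidean closed sets to closed sets \cite{Lu}.

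\begin{prop}\label{prop:weak}
Suppose that $\hom(\Gamma,K)\hookrightarrow\hom(\Gamma,G)$ is a weak homotopy equivalence for every self-adjoint $G$. Then $\Gamma$ is strongly flawed and flawed.
\end{prop}

\begin{proof}
The two spaces are closed invariant semialgebraic subsets of a representation of $K$, so they form a $K$-CW pair \cite{Il,PaSu}. The fixed sets of a closed subgroup $C\subset K$ are $\hom(\Gamma,Z_K(C))$ and $\hom(\Gamma,Z_G(C))$. The centralizer $Z_G(C)$ is self-adjoint, so the inclusion is a weak equivalence on all fixed sets. The equivariant Whitehead theorem now gives a $K$-equivariant strong deformation retraction.

Restrict this homotopy to $\mathcal{KN}$ and compose it with the equivariant retraction onto $\mathcal{KN}$. The result is an equivariant strong deformation retraction of $\mathcal{KN}$ onto $\hom(\Gamma,K)$, and it descends to $\mathcal{KN}/K\cong\X_\Gamma(G)$.
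\end{proof}

\begin{thm}[McCord {\cite[Thm.~6]{Mc}}]\label{thm:McCord}
Let $Y\subset X$. Suppose $X$ has an open cover in which the intersection of any two members is a union of members. If $B\cap Y\hookrightarrow B$ is a weak equivalence for every member $B$, then so is $Y\hookrightarrow X$.
\end{thm}

\section{Groups with Commuting Unipotents}

In this section $V$ is a finitely generated group. We say that a real algebraic group has \emph{compact semisimple part} if its Lie algebra modulo the solvable radical is compact.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $V$ has commuting unipotents if and only if the Zariski closure of each real representation has Abelian unipotent radical and compact semisimple part.
\item In that case, a semisimple real representation of $V$ is semisimple on every subgroup.
\item The property passes to subgroups and overgroups of finite index, and to direct products with $\Z^d$.
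\end{enumerate}
\end{lem}

\begin{proof}
A non-compact semisimple Lie algebra contains $\mathfrak{sl}(2,\R)$, which yields non-commuting unipotents. A reductive group with compact semisimple part has no non-trivial unipotent element, so all its algebraic subgroups are reductive. This gives (1) and (2).

For (3), observe that the property says that the nilpotent matrices in the Lie algebra of the closure commute. This Lie algebra does not change on restricting to a subgroup of finite index. Every representation of such a subgroup is a summand of the restriction of the induced one, and nilpotent elements lift along surjections of algebraic groups by the Jordan decomposition. For $V\times\Z^d$, the Lie algebra is the sum of those of the two factors, the second being central, and a nilpotent element is a sum of nilpotent elements of the two.
\end{proof}

\begin{rem}\label{rem:examples}
Let $V=A\rtimes\langle t\rangle$, where either $A=\Z^2$ and $t$ is hyperbolic, or $A=\Z[1/m]$ and $t$ is multiplication by $m$, with $|m|\geq2$. In any representation $\rho$, a subgroup of finite index in $A$ acts unipotently, by the Lie--Kolchin theorem. Its logarithms span an Abelian Lie algebra $\mathfrak m$, which is a quotient of $A\otimes\R$. So $t$ acts semisimply on $\mathfrak m$, and the unipotent part $u$ of $\rho(t)$ centralizes $\mathfrak m$. The unipotents of the closure form the Abelian group $\exp(\mathfrak m+\R\log u)$. Hence $V$ has commuting unipotents.
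\end{rem}

\subsection{Twisted representations}

An \emph{affine module} $(M,\beta)$ consists of a semisimple real $V$-module $M$ and a cocycle $\beta:V\to M$, so that $\beta(\gamma\delta)=\beta(\gamma)+\gamma\beta(\delta)$. We call it \emph{minimal} if the affine action $m\mapsto\gamma m+\beta(\gamma)$ preserves no proper affine subspace.

\begin{lem}\label{lem:minimal}
$(M,\beta)$ is minimal if and only if, for every semisimple real module $S$, the map
\begin{equation}\label{eq:H1}
\hom_V(M,S)\to H^1(V,S),\qquad f\mapsto[f\circ\beta]
\end{equation}
is injective. A minimal affine module stays minimal on subgroups of finite index.
\end{lem}

\begin{proof}
If $a+M'$ is invariant, the projection $M\to M/M'$ is in the kernel of \eqref{eq:H1}. Conversely, if $f\circ\beta$ is a coboundary in $S$, it is one in the direct summand $f(M)$. Then $f(\beta(\gamma))=f(a)-\gamma f(a)$ for some $a\in M$, and $a+\ker f$ is invariant. The last claim follows from this criterion by Frobenius reciprocity and Shapiro's lemma.
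\end{proof}

A \emph{pair} $(\kappa,\phi)$ for $(M,\beta)$ consists of a representation $\kappa$ of $V$ on a complex vector space $W$ and an $\R$-linear map $\phi:M\to\mathfrak{gl}(W)$ such that
\begin{equation}\label{eq:pair}
[\phi(m),\phi(m')]=0,\qquad \kappa(\gamma)\phi(m)\kappa(\gamma)^{-1}=\phi(\gamma m).
\end{equation}
By the cocycle identity, the \emph{twist}
\[
\kappa^\phi(\gamma):=e^{\phi(\beta(\gamma))}\kappa(\gamma)
\]
is a representation. For $a\in M$ we have
\begin{equation}\label{eq:origin}
e^{-\phi(a)}\kappa^\phi(\gamma)e^{\phi(a)}=e^{\phi(\beta(\gamma)+\gamma a-a)}\kappa(\gamma).
\end{equation}

Let $W=\bigoplus W_\xi$ be the decomposition into generalized weight spaces of $\phi$, the weights being $\R$-linear maps $\xi:M\to\C$. Fix a norm on $M$ and put $r(\phi)=\max\|\xi\|$. This is the largest spectral radius of $\phi(m)$ with $\|m\|\leq1$, so it is continuous in $\phi$.

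Let $V_0$ be the intersection of all subgroups of $V$ of index at most $\dim W$. It is normal and of finite index. Since $V$ permutes the weights, $V_0$ fixes each of them, and $\kappa(V_0)$ preserves each $W_\xi$.

Let $\phi_{ss}(m)$ be the semisimple part of $\phi(m)$. Then $(\kappa,\phi_{ss})$ is also a pair. Let $F_j\subset W$ consist of the vectors killed by all products of $j$ values of $\phi-\phi_{ss}$. This filtration is stable under $\kappa$, $\phi$ and $\phi_{ss}$, and $\kappa^\phi$ agrees with $\kappa^{\phi_{ss}}$ on its successive quotients. On $W_\xi$, the restriction of $\kappa^{\phi_{ss}}$ to $V_0$ is $\kappa$ times the character $e^{\xi\circ\beta}$. Hence
\begin{equation}\label{eq:ss}
\text{if $\kappa$ is semisimple, then $\kappa^{\phi_{ss}}$ is the semisimplification of $\kappa^\phi$.}
\end{equation}

Given a semisimple representation $\sigma$, we call a pair \emph{$(\sigma,\epsilon)$-small} if $\kappa\cong\sigma$ over $\C$ and $r(\phi)<\epsilon$. We call it \emph{Hermitian} if $\kappa$ is unitary and $\phi$ has Hermitian values.

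\begin{lem}\label{lem:fixed}
Let $(M,\beta)$ be minimal and $\sigma$ semisimple. There is $\epsilon>0$ such that, for every $(\sigma,\epsilon)$-small pair, $\phi(M)$ kills all vectors fixed by $\kappa^\phi$. The same conclusion holds for every Hermitian pair.
\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ generate $V_0$. Choose $\epsilon$ so that, for $\|\xi\|<\epsilon$, the number $e^{-\xi(\beta(\gamma_i))}$ can be an eigenvalue of $\sigma(\gamma_i)$ only if $\xi(\beta(\gamma_i))=0$. For a Hermitian pair the analogous implication is automatic, since the weights are real and the eigenvalues of $\kappa(\gamma_i)$ have modulus one.

Let $w=\sum w_\xi$ be fixed by $\kappa^\phi$. Each $w_\xi$ is fixed by $\kappa^\phi(V_0)$. If $w_\xi\neq0$, then $e^{-\xi(\beta(\gamma_i))}$ is an eigenvalue of $\kappa(\gamma_i)$ for every $i$. So the homomorphism $\xi\circ\beta:V_0\to\C$ vanishes, and $\xi=0$ by Lemma \ref{lem:minimal}. We may therefore assume that $W=W_0$, that is, $\phi_{ss}=0$.

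Suppose $w\in F_j\setminus F_{j-1}$ with $j\geq2$. Write $F_j/F_{j-2}=S\oplus S'$, with $S=F_{j-1}/F_{j-2}$ and $S'$ stable under $\kappa$, and decompose the class of $w$ as $w_1+w_2$. Invariance of $w$ gives
\[
\kappa(\gamma)w_2=w_2,\qquad \phi(\beta(\gamma))w_2=w_1-\kappa(\gamma)w_1 .
\]
So the map $f:M\to S$, $f(m)=\phi(m)w_2$, is equivariant, and $f\circ\beta$ is a coboundary. By Lemma \ref{lem:minimal}, $f=0$. This means $w\in F_{j-1}$, a contradiction. Hence $w\in F_1$.
\end{proof}

\begin{cor}\label{cor:inter}
Let $(M,\beta)$ be minimal and let $\sigma,\sigma'$ be semisimple. For all small enough $\epsilon$:
\begin{enumerate}
\item If $(\kappa,\phi)$ is $(\sigma,\epsilon)$-small and $(\kappa',\phi')$ is $(\sigma',\epsilon)$-small, then a linear map that intertwines their twists also intertwines $\phi$ with $\phi'$ and $\kappa$ with $\kappa'$. The same holds for any two Hermitian pairs.
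\item If $\sigma$ takes values in $\GL(n,\R)$, and the twist of a $(\sigma,\epsilon)$-small pair on $\C^n$ takes values in $G$, then $\phi(M)\subset\mathfrak g$ and $\kappa(V)\subset G$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma \ref{lem:fixed} to the pair on the space of linear maps given by $g\mapsto\kappa'(\gamma)g\kappa(\gamma)^{-1}$ and $g\mapsto\phi'(m)g-g\phi(m)$.

In (2), the complex conjugate pair is $(\sigma,\epsilon)$-small and has the same twist, so $\phi$ is real by (1). The complex Zariski closure $G_\C$ is reductive, so it is the stabilizer of a vector $w$ in a rational representation $\tau$ of $\GL(n,\C)$. The pair $(\tau\circ\kappa,d\tau\circ\phi)$ is $(\tau\circ\sigma,c\epsilon)$-small, with $c$ depending only on $\tau$, and its twist fixes $w$. By Lemma \ref{lem:fixed}, $\phi(M)\subset\mathfrak g_\C\cap\mathfrak{gl}(n,\R)=\mathfrak g$. Then $\kappa(\gamma)=e^{-\phi(\beta(\gamma))}\kappa^\phi(\gamma)\in G$.
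\end{proof}

\subsection{The local model}

For the rest of this section $V$ has commuting unipotents, and $V_0$ is defined with $\dim W=n$.

For each isomorphism class of simple real modules $S$, fix once and for all cocycles $\beta_{S,1},\dots,\beta_{S,d(S)}$ whose classes form a basis of $H^1(V,S)$ over the division ring $\mathsf{End}_V(S)$. For a finite set $\Sigma$ of classes, these define a cocycle with values in $M_\Sigma=\bigoplus_{S\in\Sigma}S^{d(S)}$. The map \eqref{eq:H1} is then bijective for sums of members of $\Sigma$, and its source is zero for other simple modules. So $M_\Sigma$ is a minimal affine module.

Let $(M_0,\beta_0)$ be obtained in this way from the simple modules of the finite group $V/V_0$. Given a semisimple $\sigma:V\to\GL(n,\R)$, let $(M,\beta)=(M_\sigma,\beta_\sigma)$ be obtained from those modules together with the constituents of $\mathfrak{gl}(n,\R)$ under $\Ad\circ\sigma$. Thus $M=M_0\oplus M_1$, where $M_1$ has no non-zero $V_0$-fixed vector, and the first component of $\beta$ is $\beta_0$. Define
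\[
B_\epsilon(\sigma)\subset\hom(V,\GL(n,\C))
\]
to be the set of twists of the $(\sigma,\epsilon)$-small pairs for $(M,\beta)$ on $\C^n$. It is invariant under conjugation.

\begin{prop}\label{prop:local}
\begin{enumerate}
\item Every invariant open neighborhood of $\sigma$ contains $B_\epsilon(\sigma)$ for small $\epsilon$.
\item $B_\epsilon(\sigma)$ contains the semisimplification of each of its members.
\item For small $\epsilon$, the set $B_\epsilon(\sigma)$ is open. Each $\rho\in B_\epsilon(\sigma)$ is then the twist of a unique $(\sigma,\epsilon)$-small pair, which depends continuously on $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (2) follows from \eqref{eq:ss}, which also gives
\[
\tr\,\kappa^\phi(\gamma)-\tr\,\sigma(\gamma)=\sum_{\xi\circ\gamma=\xi}\big(e^{\xi(\beta(\gamma))}-1\big)\,\tr\big(\kappa(\gamma)|_{W_\xi}\big).
\]
The traces on the right are sums of eigenvalues of $\sigma(\gamma)$. So the image of $B_\epsilon(\sigma)$ in $\X_V(\GL(n,\C))$ shrinks to $[\sigma]$ as $\epsilon\to0$. The complement of an invariant open neighborhood of $\sigma$ has closed image. This image misses $[\sigma]$, because every orbit over $[\sigma]$ has $\sigma$ in its closure. This proves (1).

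For (3) we compare points with values in Artin rings, in the manner of \cite{GM}. Let $O$ be the $\GL(n,\C)$-orbit of $\sigma$, and let $\mathcal P$ be the subscheme of $O\times\hom_\R(M,\mathfrak{gl}(n,\C))$ defined by \eqref{eq:pair}. Twisting is a morphism of possibly non-reduced analytic spaces
\[
\Phi:\mathcal P\to\hom(V,\GL(n,\C)).
\]
We claim that $\Phi$ is a local isomorphism at $(\sigma,0)$.

A tangent vector at $(\sigma,0)$ consists of a coboundary $b$ and an equivariant map $f:M\to\mathfrak{gl}(n,\C)$. Its image is the cocycle $b+f\circ\beta$. By Lemma \ref{lem:minimal}, $d\Phi$ is injective, so the map $\Phi^*$ of local rings is surjective.

Now let $R$ be a local Artin $\C$-algebra with maximal ideal $I$ and residue field $\C$, and let $\rho:V\to\GL(n,R)$ reduce to $\sigma$. Regard $\rho$ as a real representation on $R^n$, with Zariski closure $H$. Then $H\subset U_R\rtimes L$, where $U_R=\one+\mathfrak{gl}(n,\R)\otimes_\R I$ is unipotent and $L$ is the Zariski closure of $\sigma(V)$, a reductive group. Since $H$ projects onto $L$, its unipotent radical is $U=H\cap U_R$. By the hypothesis on $V$, this group is \emph{Abelian}.

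A Levi subgroup of $H$ is also one of $U_R\rtimes L$. So, after conjugating $\rho$ by an element of $U_R$, we have $H=U\rtimes L$. Then $\rho(\gamma)=e^{c(\gamma)}\sigma(\gamma)$ for a cocycle $c$ with values in the Lie algebra $\mathfrak u$ of $U$. The constituents of $\mathfrak u$ occur in $\mathfrak{gl}(n,\R)$, so $c$ is cohomologous to $\phi\circ\beta$ for some $\phi\in\hom_V(M,\mathfrak u)$. A further conjugation by an element of $U$ gives $c=\phi\circ\beta$. Thus the original $\rho$ equals $g\sigma^\phi g^{-1}$ with $g\in U_R$. It is the image of the $R$-point $(g\sigma g^{-1},g\phi g^{-1})$ of $\mathcal P$, which reduces to $(\sigma,0)$.

Take for $R$ the quotients of the local ring at $\sigma$ by the powers of its maximal ideal. We find that $\ker\Phi^*$ lies in all these powers, so it is zero. This proves the claim.

Choose $\epsilon_0$ as in Corollary \ref{cor:inter}(1), so that a $(\sigma,\epsilon_0)$-small pair is determined by its twist. By the claim, $\Phi$ has a continuous section with $(\sigma,\epsilon_0)$-small values on an open neighborhood of $\sigma$. The conjugates of this section agree on overlaps, so they define a continuous section on an invariant open set. For small $\epsilon$ this set contains $B_\epsilon(\sigma)$, by (1), and $B_\epsilon(\sigma)$ is its open subset where $r(\phi)<\epsilon$.
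\end{proof}

\subsection{Polar representations}

Call $\rho\in\hom(V,G)$ \emph{polar} if $\rho=k^\psi$ for a pair $(k,\psi)$ for $(M_0,\beta_0)$ with $k(V)\subset K$ and $\psi(M_0)\subset\mathfrak p$. Such a pair is Hermitian. The factors $k(\gamma)$ and $e^{\psi(\beta_0(\gamma))}$ are the polar factors of $\rho(\gamma)$, and $\beta_0(V)$ spans $M_0$ by minimality. Hence $(k,\psi)$ is unique and depends continuously on $\rho$. Polar representations are semisimple by \eqref{eq:ss}, and those with $\psi=0$ form $\hom(V,K)$.

\begin{lem}\label{lem:orbit}
Let $\rho\in\hom(V,G)$ be semisimple. The polar representations in $G\cdot\rho$ form a single $K$-orbit, whose inclusion in $G\cdot\rho$ is a weak equivalence. Moreover, $G\cdot\rho$ is open in the set of $G$-valued representations isomorphic to $\rho$ over $\C$.
\end{lem}

\begin{proof}
Conjugate $\rho$ so that its Zariski closure $L$ is self-adjoint. Since $[\mathfrak l,\mathfrak l]$ is compact, $\mathfrak a=\mathfrak l\cap\mathfrak p$ is central in $\mathfrak l$, and $L=\exp(\mathfrak a)\rtimes(L\cap K)$. So $\rho(\gamma)=e^{c(\gamma)}k(\gamma)$, with $k\in\hom(V,K)$ and $c$ a cocycle in $\mathfrak a$. The group $k(V)$ permutes the weight spaces of $\mathfrak a$, so $V_0$ acts trivially on $\mathfrak a$. Therefore $c$ is cohomologous to some $\psi\circ\beta_0$, and a conjugate of $\rho$ under $\exp(\mathfrak a)$ is polar.

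Now let $\rho=k^\psi$ be polar, and suppose that $g=he^X$, with $h\in K$ and $X\in\mathfrak p$, conjugates it to a polar $\rho'$. By Corollary \ref{cor:inter}(1), $g$ intertwines the two pairs, and its transpose $g^T$ intertwines them in the opposite direction. So $g^Tg=e^{2X}$ commutes with $k$ and $\psi$, and hence so does $X$. Thus $\rho'=h\rho h^{-1}$. The case $\rho'=\rho$ shows that the stabilizer $Z$ of $\rho$ deformation retracts onto $Z\cap K$. Hence $K/(Z\cap K)\to G/Z$ is a weak equivalence.

The last assertion is Richardson's tangent space argument \cite{Ri1}. Let $\gamma_1,\dots,\gamma_r$ generate $V$. The tangent vectors at $\rho$ to its $\GL(n,\C)$-orbit $O$ are the tuples $(Y-\Ad\rho(\gamma_i)Y)_i$. If such a tuple lies in $\mathfrak g^r$, we may replace $Y$ by its image under a $G$-equivariant real projection onto $\mathfrak g$. So $T_\rho O\cap T_\rho G^r=T_\rho(G\cdot\rho)$. Near $\rho$, the set $O\cap G^r$ thus lies in a submanifold of dimension $\dim G\cdot\rho$, and so coincides with $G\cdot\rho$.
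\end{proof}

\begin{lem}\label{lem:polar}
For small $\epsilon$ the following holds. If $(\kappa,\phi)$ is a $(\sigma,\epsilon)$-small pair for $(M_\sigma,\beta_\sigma)$ and $\kappa^\phi$ is polar, then $\kappa^{s\phi}$ is polar for all $s\in[0,1]$.
\end{lem}

\begin{proof}
Write $\rho=\kappa^\phi=k^\psi$. Since $\rho$ is semisimple, it is isomorphic to $\kappa^{\phi_{ss}}$. By Corollary \ref{cor:inter}, $\phi$ is diagonalizable and takes values in $\mathfrak g$. So $\phi(M)$ commutes with $\kappa(V_0)$, and hence with $\rho(V_0)$. In particular $\phi$ vanishes on $M_1$, and we regard it as a map on $M_0$.

We apply Corollary \ref{cor:inter}(1) twice to the group $V_0$, as Lemma \ref{lem:minimal} allows. The Hermitian case shows that each $\phi(m)$ commutes with $k(V_0)$ and $\psi(M_0)$. So does $\phi(m)^T$, which therefore commutes with $\rho(V_0)$. The case of small pairs then shows that $\phi(m)^T$ commutes with $\phi(M)$.

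Split $\phi=\phi_{\mathfrak k}+\phi_{\mathfrak p}$ into skew and symmetric parts. We have shown that the values of $\phi_{\mathfrak k}$, $\phi_{\mathfrak p}$ and $\psi$ all commute. Since $\phi$ is equivariant for $\kappa$, it is then equivariant for $\rho$ and for $k$. As $k$ is orthogonal, $\phi_{\mathfrak k}$ and $\phi_{\mathfrak p}$ are equivariant for $k$ too. Hence $\kappa^{s\phi}=\rho^{(s-1)\phi}$ is the twist of the pair
\[
\big(k^{(s-1)\phi_{\mathfrak k}},\ \psi+(s-1)\phi_{\mathfrak p}\big),
\]
and so it is polar.
\end{proof}

\section{Deformation Retraction for Graphs of Groups}

\subsection{Deforming along an edge}

Let $V,V'$ be finitely generated groups with commuting unipotents, with affine modules $(M,\beta)$, $(M',\beta')$ and semisimple real representations $\sigma,\sigma'$. Let $i:E\to V$ and $j:E\to V'$ be homomorphisms from a finitely generated group.

\begin{lem}\label{lem:edge}
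There are $a\in M$ and $b\in M'$ such that the following holds for small $\epsilon$. Let $(\kappa,\phi)$ and $(\kappa',\phi')$ be pairs that are respectively $(\sigma,\epsilon)$-small and $(\sigma',\epsilon)$-small, or else both Hermitian. If $g$ conjugates $\kappa^\phi\circ i$ to $\kappa'^{\phi'}\circ j$, then
\[
g_s=e^{(s-1)\phi'(b)}\,g\,e^{(1-s)\phi(a)}
\]
conjugates $\kappa^{s\phi}\circ i$ to $\kappa'^{s\phi'}\circ j$, for every $s\in[0,1]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(2), the $E$-module $M\oplus M'$ and the representations $\sigma\circ i$ and $\sigma'\circ j$ are semisimple. The group $E$ acts affinely on $M\oplus M'$. Let $(a,b)+M_E$ be an invariant affine subspace of least dimension. Then $M_E$, with the cocycle
\[
\beta_E(x)=\big(\beta(i(x))+i(x)a-a,\ \beta'(j(x))+j(x)b-b\big),
\]
is a minimal affine module for $E$. It carries the pairs $(\kappa\circ i,\phi\circ\mathrm{pr}_1)$ and $(\kappa'\circ j,\phi'\circ\mathrm{pr}_2)$. By \eqref{eq:origin}, $h=e^{-\phi'(b)}ge^{\phi(a)}$ intertwines their twists. By Corollary \ref{cor:inter}(1), $h$ intertwines the pairs themselves. So it still intertwines the twists after $\phi$ and $\phi'$ are multiplied by $s$. Using \eqref{eq:origin} again, we see that $g_s=e^{s\phi'(b)}he^{-s\phi(a)}$ has the stated property.
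\end{proof}

\subsection{Finite graphs of groups}

Consider a finite connected graph of groups with vertex groups $V_v$. For each edge $e$, from $v$ to $w$ say, we have an edge group $E_e$ and maps $i_e:E_e\to V_v$ and $j_e:E_e\to V_w$. The \emph{path group} $\widehat\Gamma$ is generated by the $V_v$ and one letter $t_e$ for each edge, subject to $t_e\,i_e(x)\,t_e^{-1}=j_e(x)$. The fundamental group is a retract of $\widehat\Gamma$ \cite[I.5.1]{Se}.

\begin{prop}\label{prop:graph}
Suppose that all vertex and edge groups are finitely generated, and that the vertex groups have commuting unipotents. Then $\hom(\widehat\Gamma,K)\hookrightarrow\hom(\widehat\Gamma,G)$ is a weak equivalence.
\end{prop}

\begin{proof}
Write the points of $\mathcal R=\hom(\widehat\Gamma,G)$ as tuples $(\rho_v,g_e)$. Let $\mathcal R^{pol}$ be the subspace where all the $\rho_v$ are polar. We first show that $\mathcal R^{pol}\hookrightarrow\mathcal R$ is a weak equivalence.

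Take a family of semisimple representations $\sigma_v:V_v\to\GL(n,\R)$. Take any $\epsilon$ so small that Corollary \ref{cor:inter}, Proposition \ref{prop:local}(3) and Lemmata \ref{lem:polar} and \ref{lem:edge} apply, with the modules $M_{\sigma_v}$, at all vertices and edges. These data define an open set
\[
\mathcal B=\{(\rho_v,g_e)\in\mathcal R\ :\ \rho_v\in B_\epsilon(\sigma_v)\text{ for all }v\}.
\]
A point of $\mathcal R$ lies in all the sets $\mathcal B$ for which the $\sigma_v$ are the semisimplifications of its $\rho_v$, since $\sigma_v$ is then in the orbit closure of $\rho_v$. By Proposition \ref{prop:local}(1) and (2), for small $\epsilon$ these sets lie inside any other set $\mathcal B$ containing the point. So the sets $\mathcal B$ form a cover as in Theorem \ref{thm:McCord}, and it is enough to treat one of them.

On $\mathcal B$, write $\rho_v=\kappa_v^{\phi_v}$. With $a_e,b_e$ given by Lemma \ref{lem:edge}, define
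\begin{equation}\label{eq:homotopy}
H_s(\rho_v,g_e)=\big(\kappa_v^{s\phi_v},\ e^{(s-1)\phi_w(b_e)}\,g_e\,e^{(1-s)\phi_v(a_e)}\big),\qquad s\in[0,1].
\end{equation}
This is continuous by Proposition \ref{prop:local}(3). It takes values in $G$ by Corollary \ref{cor:inter}(2), and it respects the relations by Lemma \ref{lem:edge}. As $s$ goes from $1$ to $0$, it deformation retracts $\mathcal B$ onto
\[
\mathcal F=\{(\rho_v,g_e)\in\mathcal R\ :\ \rho_v\cong\sigma_v\text{ for all }v\}.
\]
By Lemma \ref{lem:polar}, it also deformation retracts $\mathcal B\cap\mathcal R^{pol}$ onto $\mathcal F\cap\mathcal R^{pol}$.

The group $\prod_vG$ acts on $\mathcal F$ by $(\rho_v,g_e)\mapsto(h_v\rho_vh_v^{-1},h_wg_eh_v^{-1})$. The map forgetting the $g_e$ is equivariant, and by Lemma \ref{lem:orbit} its image is a disjoint union of relatively open orbits. Over each orbit it is therefore a fiber bundle. The subspace $\mathcal F\cap\mathcal R^{pol}$ is the preimage of the polar tuples, whose inclusion in each orbit is a weak equivalence, again by Lemma \ref{lem:orbit}. Hence $\mathcal F\cap\mathcal R^{pol}\hookrightarrow\mathcal F$ is a weak equivalence, and so is $\mathcal R^{pol}\hookrightarrow\mathcal R$.

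It remains to retract $\mathcal R^{pol}$ onto $\hom(\widehat\Gamma,K)$. Write $\rho_v=k_v^{\psi_v}$ and use formula \eqref{eq:homotopy} for these Hermitian pairs, with $a_e,b_e$ now chosen for the modules $M_0$ of the vertex groups. This deformation retracts $\mathcal R^{pol}$ onto the subspace where all the $\rho_v$ take values in $K$. On that subspace write $g_e=h_e\exp(X_e)$, with $h_e\in K$ and $X_e\in\mathfrak p$. As $g_e$ intertwines two orthogonal representations, $g_e^Tg_e$ commutes with $\rho_v\circ i_e$, and hence so does $X_e$. So $h_e\exp(sX_e)$ satisfies the same relations as $g_e$. Letting $s$ go to $0$ finishes the proof.
\end{proof}

\begin{rem}
On $\rho_v(V_0)$, the deformation $k^{s\psi}$ is the scaling of the moduli of eigenvalues used in \cite{FL2,PS}. We use it only on polar representations, because a non-holomorphic function of the eigenvalues is not continuous on the set of all diagonalizable matrices of size at least $3$ \cite{Ni}.
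\end{rem}

\subsection{Proof of the Main Theorem}

To handle the subgroup $N$ we need one more lemma. As in \cite{Ber,BS}, the point is that only semisimple representations matter.

\begin{lem}\label{lem:normal}
Let $\Gamma$ be finitely generated, let $N$ be a normal subgroup containing no non-Abelian free group, and fix $n$. There is a subgroup $N_0\subset N$, normal in $\Gamma$, such that:
\begin{enumerate}
\item every semisimple representation of $\Gamma$ of dimension $n$ is trivial on $N_0$;
\item if $V\subset\Gamma/N$ has commuting unipotents, so does its preimage in $\Gamma/N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
A semisimple $\rho$ kills $\gamma$ exactly when $\tr\,\rho(\gamma\delta)=\tr\,\rho(\delta)$ for all $\delta\in\Gamma$. So each $\gamma$ defines a Zariski closed subset of $\X_\Gamma(\GL(n,\C))$. In each irreducible component, choose a point outside those of these countably many subsets that do not contain the component. Let $\Theta$ be the sum of the corresponding semisimple representations. Then $N_0=N\cap\ker\Theta$ satisfies (1).

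The complex Zariski closure $H$ of $\Theta(\Gamma)$ is reductive. The closure of $\Theta(N)$ is normal in $H$, and it is virtually solvable by the Tits alternative \cite{Ti}. Its identity component is thus a central torus of $H^0$, and $\Theta(N)\cap[H^0,H^0]$ is finite. This finite group injects into a finite quotient $F$ of $\Theta(\Gamma)$, because finitely generated linear groups are residually finite. Let $Q$ be the image of $\Gamma$ in $H/[H^0,H^0]\times F$. It is finitely generated and virtually Abelian, and the map $q:\Gamma/N_0\to Q$ is injective on $N'=N/N_0$. In particular $N'$ is finitely generated.

For (2) we may assume that $V$ is finitely generated. Then so is its preimage $V'$. Take $\Z^d\subset Q$ of finite index, put $A=q(N')\cap\Z^d$, and choose $A'$ so that $A\oplus A'$ has finite index in $\Z^d$. The subgroup $V'\cap q^{-1}(A\oplus A')$ has finite index in $V'$. Its projections to $V$ and to $A$ identify it with $V_1\times A$, where $V_1$ has finite index in $V$. Now apply Lemma \ref{lem:basic}(3).
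\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a self-adjoint $G\subset\GL(n,\R)$. By Proposition \ref{prop:weak}, it suffices to show that $\hom(\Gamma,K)\hookrightarrow\hom(\Gamma,G)$ is a weak equivalence.

Take $N_0$ as in Lemma \ref{lem:normal}. The groups $\Gamma$ and $\Gamma/N_0$ have the same $K$-valued representations and the same set $\mathcal{KN}$. By Theorem \ref{thm:RS} we may replace $\Gamma$ by $\Gamma/N_0$. This group acts on the tree, and its vertex stabilizers have commuting unipotents. So we may assume that $N$ is trivial.

Being finitely generated, $\Gamma$ has an invariant subtree with finite quotient. So it is a retract of the path group $\widehat\Gamma$ of a finite graph of groups whose vertex groups have commuting unipotents. The vertex and edge groups need not be finitely generated. However, $\widehat\Gamma$ is the direct limit of path groups $\widehat\Gamma_\alpha$ to which Proposition \ref{prop:graph} applies. These are formed by choosing finitely generated subgroups of the edge groups, and then finitely generated subgroups of the vertex groups that contain their images and have commuting unipotents.

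By the Hilbert basis theorem there is a finitely presented group $P$ and a surjection $P\to\Gamma$ with $\hom(\Gamma,G)=\hom(P,G)$. The composite $P\to\Gamma\to\widehat\Gamma$ lifts to some $\widehat\Gamma_\alpha$. Hence $P\to\Gamma$ factors as $P\to\widehat\Gamma_\alpha\to\Gamma$. The induced maps
\[
\hom(\Gamma,G)\to\hom(\widehat\Gamma_\alpha,G)\to\hom(P,G)=\hom(\Gamma,G)
\]
compose to the identity and preserve $K$-valued representations. Our inclusion is thus a retract of a weak equivalence, and so is one itself.
\end{proof}

\section{Components of $\X_\Gamma(G)$ and the Classification of Vertex Groups}

We now construct the graphs of groups of Theorem \ref{thm:single}. To \emph{join} two elements of vertex groups, of the same order, means to add an edge with cyclic edge group identifying them. They become conjugate in the fundamental group $\Gamma$, and equal if the edge is in the chosen spanning tree. We use three simple observations.

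First, suppose we are given representations of the vertex groups in $\GL(n,\C)$ whose two restrictions to each edge group are conjugate. Then suitable conjugates of them extend to $\Gamma$.

Second, if $y\in\Gamma$ has finite order or is conjugate to $y^2$, the eigenvalues of $\rho(y)$ are roots of unity of bounded order. So the condition that $\rho(y)$ be unipotent is open and closed in $\hom(\Gamma,\GL(n,\C))$.

Third, it suffices to find a non-empty open and closed subset of $\hom(\Gamma,\GL(n,\C))$ containing no unitary representation. Such a set is invariant, since $\GL(n,\C)$ is connected. Its closed orbits then form a non-empty union of components of the character variety.

\subsection{Non-Abelian unipotent radicals}

Given $t\in V$ and $p=\sum_{i=0}^kc_iT^i\in\Z[T]$, write
\[
p_t(y)=y^{c_0}\,(ty^{c_1}t^{-1})\cdots(t^ky^{c_k}t^{-k}).
\]
The next two lemmas are proved in the Appendix.

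\begin{lem}\label{lem:words}
Under hypothesis $(a)$ of Theorem \ref{thm:single}, there are a complex representation $\rho_0$ of $V$, elements $t,x\in V$ and $p\in\Z[T]$ with the following properties. If $z=p_t(x)$ and $w=p_t(z)$, then $\rho_0(x)$ and $\rho_0(z)$ are unipotent and non-trivial, $\rho_0(w)=\one$, and $\rho_0(t)$ is not semisimple.
\end{lem}

\begin{lem}\label{lem:jordan}
In $\bigcup_n\GL(n,\C)$, every unipotent matrix can be obtained from any given non-trivial one by finitely many operations of two kinds: passing to a conjugate, and forming $ab^{\pm1}$ from commuting matrices $a,b$ already obtained.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:single} in case $(a)$]
Take the data of Lemma \ref{lem:words}; note that $t$, $x$ and $z$ have infinite order. Add trivial summands to $\rho_0$ until $\rho_0(x)$ and the unipotent part of $\rho_0(t)$ can be obtained from $\rho_0(z)$ within $\GL(n,\C)$, as in Lemma \ref{lem:jordan}. Starting from the vertex $V$, represented by $\rho_0$, we add vertices and edges as follows.
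\begin{enumerate}
\item Add a vertex $\Z^2=\langle d,u\rangle$ and join $du$ to $t$, putting this edge in the spanning tree. Represent $d$ and $u$ by the semisimple and unipotent parts of $\rho_0(t)$.
\item Add a vertex $\Z\times\langle f\rangle$, with $f$ of order $n$, and join the generator of $\Z$ to $d$. Represent that generator like $d$, and $f$ by a commuting matrix of order $n$ with distinct eigenvalues.
\item Join $z$ to $z^2$. If $w$ has infinite order, join $w$ to $w^2$ and repeat step (2) for $w$, with a new element $f'$.
\item For each operation $ab^{\pm1}$ used above, add a vertex $\Z^2$ whose generators are represented by $a$ and $b$. Join these generators to the elements already standing for conjugates of $a$ and $b$, beginning with $z$. Join the two final products to $x$ and to $u$.
\end{enumerate}
In the resulting group $\Gamma$ we have $t=du$, and $d$ commutes with $f$. Moreover, $x$ and $u$ lie in the normal closure of $z$.

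Let $\Omega\subset\hom(\Gamma,\GL(n,\C))$ be the open and closed set where $\rho(z)$ and $\rho(w)$ are unipotent and $\rho(f)$ has distinct eigenvalues, as does $\rho(f')$ if $f'$ is present. On $\Omega$ the matrix $\rho(w)$ is also semisimple, so $\rho(w)=\one$. The subset of $\Omega$ where $\rho(z)\neq\one$ is open, contains an extension of $\rho_0$, and contains no unitary representation. It remains to show that it is closed.

Let $\rho\in\Omega$ tend to $\rho_1$, where $\rho_1(z)=\one$. Put $Z=\rho(z)-\one$, $X=\rho(x)-\one$ and $\eta=\|Z\|$. Since $x$ and $u$ are products of conjugates of $z^{\pm1}$, both $X$ and $\rho(u)-\one$ are $O(\eta)$. So the operator $D=p(\Ad\rho(d))$ differs from $p(\Ad\rho(t))$ by $O(\eta)$. Expanding the words $z=p_t(x)$ and $w=p_t(z)$ gives
\[
Z=DX+O(\eta^2),\qquad 0=DZ+O(\eta^2),
\]
and hence $D^2X=O(\eta^2)$.

Average the standard Hermitian form over the powers of $\rho(f)$. The resulting Hilbert--Schmidt norms are uniformly equivalent for $\rho$ near $\rho_1$. For the averaged form, $\rho(d)$ is a normal operator, because it commutes with a unitary matrix having distinct eigenvalues. So $D$ is normal, and
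\[
\|DX\|^2\leq\|D^*DX\|\,\|X\|=\|D^2X\|\,\|X\|=O(\eta^3).
\]
Therefore $\eta=O(\eta^{3/2})$, which forces $\eta=0$ for $\rho$ near $\rho_1$.
\end{proof}

\subsection{Non-compact semisimple parts}

Now assume hypothesis (b), for a representation $\rho_0$. After semisimplifying and adding the inverse of the determinant, we may assume that $\rho_0:V\to\SL(n,\R)$ is semisimple. Note that $n\geq2$.

Let $\Delta_n\subset\SL(n,\C)$ be the diagonal torus. For a finite set $S\subset V$ of elements of infinite order, let $\Lambda_S\subset\Delta_n^S$ consist of the tuples $(\lambda_\gamma)$ that list the eigenvalues of the matrices $\rho(\gamma)$, $\gamma\in S$, for some $\rho\in\hom(V,\GL(n,\C))$. Fix finitely many elements whose traces generate the coordinate ring of $\X_V(\GL(n,\C))$, and always include those of infinite order in $S$. The traces of the others take finitely many values. So the characteristic polynomials of the elements of $S$ define a finite morphism on the character variety, and $\Lambda_S$ is Zariski closed.

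\begin{lem}\label{lem:isolated}
For some $S$, there is an algebraic subgroup $D\subset\Delta_n^S$ such that $D\cap\Lambda_S$ has an isolated point with a coordinate of modulus different from $1$.
\end{lem}

\begin{proof}
We first show that some $\Lambda_S$ is not stable under all the coordinatewise maps $\lambda\mapsto\lambda|\lambda|^s$, $s\in\R$. Suppose otherwise. For each $S$, consider the points of the character variety at which every $\gamma\in S$ has the eigenvalues $\mu|\mu|^{\sqrt2-1}$, where $\mu$ runs over those of $\rho_0(\gamma)$. They form a non-empty Zariski closed set, which decreases as $S$ grows. By the Noetherian property these sets have a common point. So there is a semisimple $\rho_1$ with
\[
\ell(\rho_1(\gamma))=\sqrt2\,\ell(\rho_0(\gamma))\qquad\text{for all }\gamma\in V,
\]
where $\ell$ is the logarithm of the spectral radius.

Let $H$ be the derived group of the identity component of the real Zariski closure of $(\rho_0\oplus\rho_1)(V)$. It is semisimple, it acts through $\rho_0$ with non-compact image, and it meets the image of $V$ in a Zariski dense subgroup. Let $\mathfrak a$ be a Cartan subspace of its Lie algebra. On that subgroup, $\ell\circ\rho_i$ is the largest value of a restricted weight of $\rho_i$ at the Jordan projection. For $i=0$ this maximum is attained by a non-zero weight, since the weights add up to zero and do not all vanish. Hence all the Jordan projections lie in the kernels of finitely many forms $\omega_1-\sqrt2\,\omega_0$ with $\omega_0\neq0$. These forms are non-zero, as the weights lie in a lattice of $\mathfrak a^*$. This contradicts Benoist's theorem \cite{Ben}: the smallest closed cone containing the Jordan projections of a Zariski dense subgroup of a connected linear real semisimple group has non-empty interior.

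Fix $S$ such that $\Lambda=\Lambda_S$ is not stable. Identify the tangent spaces of the torus $\Delta_n^S$ with its Lie algebra $\mathfrak t=\mathfrak t_\R\otimes\C$, where $\mathfrak t_\R$ consists of the real tuples. The integral curves of the vector field $\lambda\mapsto\log|\lambda|$ are $\tau\mapsto\lambda|\lambda|^{e^\tau-1}$. Suppose this field were tangent to $\Lambda$ at all smooth points. Then, for smooth $\lambda$, we would have $\lambda|\lambda|^s\in\Lambda$ for small $s$, and hence for all $s$ by analyticity. Since smooth points are dense, $\Lambda$ would be stable. So there is a smooth point $\lambda$ with $\xi=\log|\lambda|\notin T_\lambda\Lambda$. In particular $\xi\neq0$.

Choose a subspace $P\subset\mathfrak t_\R$ containing $\xi$, with $P_\C\oplus T_\lambda\Lambda=\mathfrak t$. The map $y\mapsto(\lambda/|\lambda|)e^y$ on $P_\C$ meets $\Lambda$ transversally at $y=\xi$. Replace $P$ by a nearby rational subspace $P'$, and $\lambda/|\lambda|$ by a nearby torsion point $\zeta$. The transversal intersection persists, at a point near $\lambda$. We take for $D$ the group generated by $\zeta$ and the subtorus $\exp(P'_\C)$. Since the dimensions are complementary, that point is isolated in $D\cap\Lambda$.
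\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single} in case $(b)$]
Let $\lambda'$ be the isolated point given by Lemma \ref{lem:isolated}. We will use Abelian vertex groups to impose the equations of $D$ on the eigenvalues.

Let $B$ be the character group of $D$, written additively, and put
\[
B_0=\{b\in B^n: b_1+\dots+b_n=0\},\qquad A=B_0\times\{\pm1\}^n .
\]
For $\gamma\in S$, the $n$ coordinates of $\lambda_\gamma$ define an element $a_\gamma\in B_0$. Take the vertices $V$ and $A$. For each permutation of $\{1,\dots,n\}$, add a loop at $A$ whose stable letter acts on $A$ by that permutation of both factors. For each $\gamma\in S$, add a vertex $\langle d_\gamma\rangle\times\langle u_\gamma\rangle$, where $d_\gamma$ has the same order as $a_\gamma$ and $u_\gamma$ has infinite order. Join $d_\gamma$ to $a_\gamma$, join $d_\gamma u_\gamma$ to $\gamma$, and join $u_\gamma$ to $u_\gamma^2$. Let $\Gamma$ be the fundamental group.

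Let $\Omega\subset\hom(\Gamma,\GL(n,\C))$ be the open and closed set where all $\rho(u_\gamma)$ are unipotent and $\{\pm1\}^n$ acts by the sum of its $n$ coordinate characters. For $\rho\in\Omega$, the group $B_0$ acts on the $j$-th eigenline by a character $\chi_j$. The stable letters permute these lines, so $\chi_1$ is invariant under the permutations fixing $1$. Under the identification $B_0\cong B^{n-1}$ given by $(b_2,\dots,b_n)$, such a character depends only on $b_2+\dots+b_n=-b_1$. So there is a unique point $\mu(\rho)\in D=\hom(B,\C^*)$ with $\chi_1(b)=b_1(\mu(\rho))$, and it depends continuously on $\rho$. Using the other permutations we get $\chi_j(b)=b_j(\mu(\rho))$ for all $j$.

The matrices $\rho(\gamma)$, $\rho(d_\gamma)$ and $\rho(a_\gamma)$ have the same eigenvalues, and these are listed by $\mu(\rho)_\gamma$. Thus $\mu$ maps $\Omega$ to $D\cap\Lambda_S$. It follows that $\mu^{-1}(\lambda')$ is open and closed and contains no unitary representation.

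Finally, this set is not empty. Represent $V$ by some $\rho'$ that has the eigenvalues $\lambda'$, represent $d_\gamma$ and $u_\gamma$ by the Jordan components of $\rho'(\gamma)$, and represent $(b,\varepsilon)\in A$ by $\mathrm{diag}(\varepsilon_jb_j(\lambda'))$. These representations are conjugate on every edge group.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Theorem \ref{thm:main} shows that (3) implies (1), and (1) clearly implies (2).

Suppose that (3) fails. Then some finitely generated $V\in\mathcal V$ does not have commuting unipotents. If $V$ contains no non-Abelian free group, its linear images are virtually solvable \cite{Ti}. So it satisfies hypothesis (a) of Theorem \ref{thm:single}, by Lemma \ref{lem:basic}(1). Otherwise $\mathcal V$ contains the free group of rank $2$, which satisfies both (a) and (b). In either case, the group $\Gamma$ of Theorem \ref{thm:single} acts on its Bass--Serre tree with vertex stabilizers in $\mathcal V$, and so (2) fails.
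\end{proof}

For most individual groups, we obtain the same criterion without passing to subgroups.

\begin{cor}\label{cor:single}
Let $V$ be a finitely generated group that either contains no non-Abelian free group or is a discrete subgroup of some $\GL(m,\R)$. Then $V$ has commuting unipotents if and only if every finite graph of groups whose vertex groups are copies of $V$ or finitely generated Abelian has flawed fundamental group. For virtually nilpotent $V$, this happens exactly when $V$ is virtually Abelian.
\end{cor}

\begin{proof}
One direction is Theorem \ref{thm:main}. For the other, groups without free subgroups were treated in the previous proof. Suppose $V$ is discrete and contains a non-Abelian free group. Then its Zariski closure is not amenable, so it has non-compact semisimple part, and Theorem \ref{thm:single}(b) applies.

A finitely generated virtually nilpotent group has a subgroup of finite index that embeds in a unipotent matrix group. So the last claim follows from Lemma \ref{lem:basic}(3).
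\end{proof}

\begin{rem}
We do not know whether the equivalence in Corollary \ref{cor:single} holds for every finitely generated $V$. By Theorem \ref{thm:single}, a counterexample would have a linear image that is not virtually solvable, although all its real Zariski closures would have compact semisimple part.
\end{rem}

\appendix

\section{Proofs of Lemmata \ref{lem:words} and \ref{lem:jordan}}

\subsection{Proof of Lemma \ref{lem:words}}

Let $\rho$ be the given representation and $H$ its complex Zariski closure. Write $H^0=U\rtimes C$, where $C$ is a torus and $U$ is unipotent and non-Abelian. Put $V_1=\rho^{-1}(H^0)$. The group $[H^0,H^0]\subset U$ is the closure of $\rho([V_1,V_1])$; let $\mathfrak m$ be its Lie algebra.

\emph{Case 1: $\rho(V)\cap U$ is not Abelian.} Choose $t$ and $y$ whose images lie in $U$ and do not commute, and let $p=T-1$, so that $p_t(y)=y^{-1}tyt^{-1}$. In the sequence $y,\ p_t(y),\ p_t(p_t(y)),\dots$, the first two terms have non-trivial image. Since $U$ is nilpotent, the images are eventually trivial. Take for $x$ and $z$ the last two terms with non-trivial image, and put $\rho_0=\rho$.

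In the remaining cases $\mathfrak m$ is Abelian, and it is spanned by the $\log\rho(x)$ with $x\in[V_1,V_1]$.

\emph{Case 2: some $t\in V_1$ acts non-semisimply on $\mathfrak m$.} Put $A=\Ad\rho(t)$. For some $x\in[V_1,V_1]$, with $X=\log\rho(x)$, the monic polynomial $q$ of least degree with $q(A)X=0$ has a multiple root. Consider the $\Q$-algebra generated by the entries of $\rho(V)$, the roots of $q$, and the inverse of a minor witnessing the independence of $X,\dots,A^{\deg q-1}X$. It is finitely generated, so it has a homomorphism to $\overline\Q$.

Let $\rho_0$ be the specialized representation, and let $A$, $X$ and $q$ now denote the specialized objects. Then $\rho_0(x)$ is unipotent, its conjugates under the powers of $\rho_0(t)$ commute, and $q$ is still minimal and has a multiple root. In particular $\rho_0(t)$ is not semisimple. Choose a squarefree $q_0\in\Z[T]$ vanishing at the roots of $q$. Then $q_0(A)X\neq0$, but some power of $q_0(A)$ kills $X$. Let $p$ be the highest power of $q_0$ with $p(A)X\neq0$. Then $\rho_0(z)=\exp(p(A)X)\neq\one$ and $\rho_0(w)=\exp(p(A)^2X)=\one$.

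\emph{Case 3: all of $V_1$ acts semisimply on $\mathfrak m$.} These operators commute, since $[H^0,H^0]$ acts trivially on $\mathfrak m$. So $H^0$ acts on $\mathfrak m$ through a torus, and $U$ centralizes $\mathfrak m$. In the decomposition $\mathfrak u=\mathfrak u^C\oplus[\mathfrak c,\mathfrak u]$, the second summand lies in $\mathfrak m$ and is thus central in $\mathfrak u$. Hence $\mathfrak u^C$ is not Abelian, and $\exp([\mathfrak c,\mathfrak u])\,C$ is a normal subgroup of $H^0$ with quotient $\exp(\mathfrak u^C)$.

Let $H_1$ be the closed normal subgroup of $H$ generated by all its tori. Then $H^0/H_1$ is unipotent, and it is non-Abelian because it maps onto $\exp(\mathfrak u^C)$. The image of $V_1$ is Zariski dense in it. So a faithful representation of $H/H_1$ brings us back to Case 1. \qed

\subsection{Proof of Lemma \ref{lem:jordan}}

Let $J_k=\one+N_k$ be the unipotent Jordan block of size $k$. Since block sums are products of commuting matrices, it suffices to obtain every $J_k$.

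The given matrix is conjugate to $z=J_k\oplus z'$ for some $k\geq2$. The matrix $e=(\one+N_k^{k-1})\oplus\one$ commutes with $z$, and $ze$ is conjugate to $z$. So we obtain $e=(ze)z^{-1}$, which is conjugate to $J_2$. We also obtain $J_1=zz^{-1}$.

Suppose that $J_1,\dots,J_k$ have been obtained, with $k\geq2$. Then so have the commuting matrices $J_k\otimes\one_2$ and $\one_k\otimes J_2$. By the Clebsch--Gordan formula, their product $J_k\otimes J_2$ is conjugate to $J_{k+1}\oplus J_{k-1}$. Multiplying this by the inverse of $\one\oplus J_{k-1}$ gives $J_{k+1}$. \qed

\end{document}
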